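\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarksnumbered, plainpages]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\newcommand{\ddb}{\sqrt{-1}\partial\bar{\partial}}

\begin{document}

\title[Demailly's equation in a conformal class]
{\bf A short solution of Demailly's Monge-Amp\`ere type equation in a
Nakano positive conformal class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pan proved that Demailly's Monge-Amp\`ere type equation is solvable in the
conformal class of any Nakano positive Hermitian metric. We give a short
proof of this theorem. After a constant is added to the trace, the classical
Aubin-Yau test function works in every rank, and the resulting inequality
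yields the $C^{0}$, $C^{1}$ and Laplacian bounds.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected K\"ahler manifold of dimension $n$, and let
$E$ be a holomorphic vector bundle of rank $r$ on $X$. The Chern curvature
$\Theta_{H}$ of a Hermitian metric $H$ on $E$ can be viewed as a Hermitian
form on $TX\otimes E$. In holomorphic coordinates and an $H$-unitary frame
of $E$, it is an $nr\times nr$ matrix $(\Theta_{i\alpha\overline{j\beta}})$.
If this matrix is everywhere positive definite, one calls $H$ Nakano
positive and writes $\Theta_{H}>_{N}0$. Such a metric determines the volume
form
\begin{equation*}
{\det}_{TX\otimes E}(\Theta_{H})^{\frac1r}
=\det(\Theta_{i\alpha\overline{j\beta}})^{\frac1r}\,(\sqrt{-1})^{n}
dz^{1}\wedge d\bar z^{1}\wedge\cdots\wedge dz^{n}\wedge d\bar z^{n}.
\end{equation*}
Demailly \cite{De21,De22} introduced equations prescribing volume forms of
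this kind in his approach to the Griffiths conjecture on ample bundles. (A
counterexample to the conjecture appears in a recent preprint of Du and Xie
\cite{DX}.)

Fix a Nakano positive metric $K$ and the K\"ahler form
$\omega=\frac1r\tr_{E}\Theta_{K}$. The Nakano positive metrics conformal to
$K$ are the metrics $e^{-u}K$ with $u$ in
\begin{equation*}
\mathcal{H}_{K}=\{u\in C^{\infty}(X,\mathbb{R})\mid
\Theta_{K}+\ddb u\otimes Id_{E}>_{N}0\}.
\end{equation*}
For $\phi\in C^{\infty}(X,\mathbb{R})$ and a constant $\lambda\geq0$, the
equation to be solved is
\begin{equation}\label{eq:MA}
{\det}_{TX\otimes E}(\Theta_{K}+\ddb u\otimes Id_{E})^{\frac1r}
=e^{\lambda ru+\phi}\omega^{n}.
\end{equation}
The following result is due to Aubin \cite{Au} and Yau \cite{Yau} in rank
one, and to Pan \cite[Theorem 1.1]{Pan} in general.

\begin{thm}\label{thm1}
Let $X$, $(E,K)$ and $\phi$ be as above.
\begin{itemize}
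\item[(1)] For every $\lambda>0$, equation \eqref{eq:MA} has exactly one
solution $u\in\mathcal{H}_{K}$.
\item[(2)] For $\lambda=0$, exactly one pair
$(u,c)\in\mathcal{H}_{K}\times\mathbb{R}$ satisfies $\sup_{X}u=0$ and
\begin{equation*}
{\det}_{TX\otimes E}(\Theta_{K}+\ddb u\otimes Id_{E})^{\frac1r}
=e^{\phi+c}\omega^{n}.
\end{equation*}
\end{itemize}
\end{thm}

The only earlier proof for $r>1$ that we know is the one in \cite{Pan}. It
uses Gauduchon metrics for openness in the continuity method, and the
Alexandrov-Bakelman-Pucci principle for the $C^{0}$ estimate when
$\lambda=0$. Its main step is the bound
$|\partial\bar\partial u|\leq C(1+\sup|du|^{2})$, obtained by the method of
Hou-Ma-Wu \cite{HMW}. The gradient is then controlled by a blow-up argument
and the Liouville theorem of Dinew-Ko{\l}odziej \cite{DK}.

Our proof also uses the continuity method, but it dispenses with all of
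these steps. The obstacle to repeating the Aubin-Yau computation for $r>1$
is an error term, coming from $\nabla\Theta_{K}$, in the Cauchy-Schwarz
inequality for the third-order terms. We treat this error as one more
summand in that same inequality, see \eqref{eq:CS}. The only cost is that
the trace increases by $1$. The maximum principle for
$\log(\mathrm{const}+\Delta u)-Nu$ then gives
\begin{equation}\label{eq:intro}
\Delta u\leq Ce^{N(u-\inf_{X}u)}
\end{equation}
with no prior bound on $u$ or $du$. Green's formula turns \eqref{eq:intro}
into a $C^{0}$ bound, and the gradient bound becomes a linear estimate. The
cases $\lambda>0$ and $\lambda=0$ are handled together. We also prove the
$C^{2,\alpha}$ estimate in full, so that every estimate quoted from the
literature concerns linear equations.

Several ideas are borrowed. The scheme of the second-order estimate is that
of \cite{Au,Yau}. For the scalar equation on Hermitian manifolds, torsion
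produces a similar error term, and Tosatti-Weinkove \cite[Section 9]{TW2}
obtained \eqref{eq:intro} there by adding a nonlinear function of $u$ to the
test function, following Phong-Sturm \cite{PS}. The use of \eqref{eq:intro}
in the $C^{0}$ estimate goes back to \cite{Yau}. Weinkove \cite{W} and
Tosatti-Weinkove \cite{TW} developed this idea by Moser iteration, for which
we substitute Green's formula. The $C^{2,\alpha}$ estimate is the argument
of Evans \cite{Ev} and Krylov \cite{Kr} (see also \cite{Tr,TW}), written
with a finite net of directions, and we claim no novelty for it.

Section \ref{sec:Pre} sets up the continuity method and settles openness and
uniqueness. Section \ref{sec:C2} proves \eqref{eq:intro}, and Section
\ref{sec:C0} deduces the $C^{0}$ and $C^{1}$ estimates. Section \ref{sec:EK}
contains the $C^{2,\alpha}$ estimate and the end of the proof.

\section{Preliminaries}\label{sec:Pre}

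\subsection{The equation in matrix form}
Write $\omega=\sqrt{-1}g_{i\bar j}dz^{i}\wedge d\bar z^{j}$ and
$\Delta=g^{i\bar j}\partial_{i}\partial_{\bar j}$. For a matrix $M$, let
$|M|$ be the Hilbert-Schmidt norm and $\|M\|$ the operator norm, so that
$|MM'|\leq|M|\,\|M'\|$. Let $I$ be the $r\times r$ identity matrix. Until
Section \ref{sec:EK}, tensors are written in unitary frames of $(TX,g)$ and
$(E,K)$. The form $\Theta_{K}+\ddb u\otimes Id_{E}$ then has the matrix
\begin{equation*}
A_{u}=A_{0}+U\otimes I,\qquad U=(u_{i\bar j}),
\end{equation*}
and the left side of \eqref{eq:MA} is $(\det A_{u})^{1/r}\omega^{n}/n!$. Put
$\mu=\lambda r^{2}\geq0$ and $f_{1}=r(\phi+\log n!)$. Both parts of Theorem
\ref{thm1} concern the equation
\begin{equation}\label{eq:main}
\log\det A_{u}=\mu u+b+f_{1},\qquad A_{u}>0,
\end{equation}
where the constant $b$ is $0$ in part (1) and $rc$ in part (2).

The linearization of $u\mapsto\log\det A_{u}$ is
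\begin{equation}\label{eq:L}
L_{u}v=\tr\big(A_{u}^{-1}((v_{i\bar j})\otimes I)\big)
=:a^{i\bar j}v_{i\bar j}.
\end{equation}
For a column vector $\xi\in\mathbb{C}^{n}$, regard $\xi\otimes I$ as an
$nr\times r$ matrix. Then
\begin{equation}\label{eq:symbol}
a^{i\bar j}\xi_{i}\overline{\xi_{j}}
=\tr\big(A_{u}^{-1}(\xi\xi^{*}\otimes I)\big)
=|A_{u}^{-1/2}(\xi\otimes I)|^{2},
\end{equation}
so $L_{u}$ is elliptic.

\subsection{Continuity method, openness and uniqueness}
Openness and uniqueness both rest on the next lemma.

\begin{lem}\label{l:max}
Let $L=a^{i\bar j}\partial_{i}\partial_{\bar j}$ be an operator on $X$ with
continuous positive definite coefficients. If $v\in C^{2}(X)$ and
$Lv=\mu v+b$ for a constant $b$, then $v$ is constant and $\mu v+b=0$.
\end{lem}

\begin{proof}
At a maximum point of $v$ we get $\mu\max v+b\leq0$. As $\mu\geq0$, it
follows that $Lv\leq0$ on $X$. By the strong maximum principle $v$ is
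constant, and so $\mu v+b=Lv=0$.
\end{proof}

\begin{prop}\label{p:unique}
The uniqueness assertions of Theorem \ref{thm1} hold.
\end{prop}

\begin{proof}
Let $(u,b)$ and $(u',b')$ solve \eqref{eq:main}, and put $v=u-u'$. Then
$Lv=\mu v+b-b'$ with $L=\int_{0}^{1}L_{u'+sv}\,ds$. Hence $v$ is constant
and $\mu v+b-b'=0$. In part (1), $b=b'=0$ and $\mu>0$ give $v=0$. In part
(2), $\mu=0$ gives $b=b'$, and the normalization gives $v=0$.
\end{proof}

Fix a point $o\in X$ and let $f_{t}=(1-t)\log\det A_{0}+tf_{1}$. Let $J$ be
the set of $t\in[0,1]$ for which
\begin{equation}\label{eq:path}
\log\det A_{u}-\mu u-u(o)=f_{t}
\end{equation}
has a solution $u\in\mathcal{H}_{K}$. Taking $u=0$ shows that $0\in J$.

\begin{lem}\label{l:open}
The set $J$ is open in $[0,1]$.
\end{lem}

\begin{proof}
The left side of \eqref{eq:path} is a $C^{1}$ map from the open set
$\{A_{u}>0\}$ in $C^{2,1/2}(X)$ to $C^{0,1/2}(X)$. Its derivative at a
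solution $u$ is $v\mapsto L_{u}v-\mu v-v(o)$. By Lemma \ref{l:max}, an
element $v$ of the kernel is a constant with $(\mu+1)v=0$, so the derivative
is injective. It differs by a compact operator from $L_{u}-1$, which is
invertible by the maximum principle and Schauder theory. By the Fredholm
alternative the derivative is invertible. The inverse function theorem now
solves \eqref{eq:path} for nearby $t$, and the solutions are smooth by
elliptic regularity.
\end{proof}

To show that $J$ is closed we need a priori estimates. From now on
$u\in\mathcal{H}_{K}$ solves \eqref{eq:path} for some $t$, and we write
\begin{equation*}
A=A_{u},\qquad L=L_{u},\qquad F=\log\det A=\mu u+u(o)+f_{t}.
\end{equation*}
The positive constants $C,C_{i},N$ depend only on $X,E,K,\lambda,\phi$, and
$C$ may change from line to line.

\begin{lem}\label{l:det}
We have $|F|\leq C$ and $|u(o)|\leq C$.
\end{lem}

\begin{proof}
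We have $A\leq A_{0}$ at a maximum point of $u$, and $A\geq A_{0}$ at a
minimum point. Since $\mu\geq0$, this gives
\begin{equation*}
\min_{X}(\log\det A_{0}-f_{t})\leq\mu u+u(o)
\leq\max_{X}(\log\det A_{0}-f_{t})
\end{equation*}
on all of $X$. Thus $F$ is bounded, and evaluation at $o$ bounds
$(\mu+1)u(o)$.
\end{proof}

\section{$C^{2}$-estimate}\label{sec:C2}

Choose constants $0<\epsilon\leq\kappa$ such that all eigenvalues of $A_{0}$
lie in $[\epsilon,\kappa]$ at every point. Then
\begin{equation}\label{eq:upper}
0<A\leq(\kappa\delta_{ij}+u_{i\bar j})\otimes I.
\end{equation}
Define
\begin{equation*}
T=1+n\kappa+\Delta u=1+\sum_{k}(\kappa+u_{k\bar k}),\qquad S=\tr A^{-1}.
\end{equation*}
By \eqref{eq:upper}, the matrix $(\kappa\delta_{ij}+u_{i\bar j})$ is
positive definite. Consequently
\begin{equation}\label{eq:basic}
\Delta u>-n\kappa,\qquad T>1,\qquad |U|\leq CT,\qquad
\Delta F=\mu\Delta u+\Delta f_{t}\geq-C.
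\end{equation}

\begin{lem}\label{l:key}
We have $L\log T\geq-C_{1}(S+1)$.
\end{lem}

\begin{proof}
Let $\nabla$ be the connection induced by the Chern connections of $g$ and
$K$. Then $\nabla A=\nabla A_{0}+\nabla U\otimes I$ and
$\nabla_{\bar k}A=(\nabla_{k}A)^{*}$. Since $g$ is K\"ahler, we have
$\nabla_{k}u_{i\bar j}=\nabla_{i}u_{k\bar j}$ and
$\nabla_{\bar k}u_{i\bar j}=\nabla_{\bar j}u_{i\bar k}$. Hence
\begin{equation}\label{eq:comm}
\sum_{k}\nabla_{k}u_{i\bar k}=T_{i},\qquad
\sum_{k}\nabla_{\bar k}\nabla_{k}u_{i\bar j}
=T_{i\bar j}+\sum_{k}[\nabla_{\bar k},\nabla_{i}]u_{k\bar j}.
\end{equation}
The last sum is a contraction of $U$ with the curvature of $g$. So by
\eqref{eq:basic},
\begin{equation*}
\sum_{k}\nabla_{\bar k}\nabla_{k}A=(T_{i\bar j})\otimes I+Z,
\qquad\|Z\|\leq CT.
\end{equation*}
Put $Y_{k}=A^{-1/2}(\nabla_{k}A)A^{-1/2}$ and $Q=\sum_{k}|Y_{k}|^{2}$.
Differentiating $F_{k}=\tr(A^{-1}\nabla_{k}A)$ gives
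$\Delta F=LT+\tr(A^{-1}Z)-Q$, and therefore
\begin{equation}\label{eq:LT}
LT\geq Q-CTS-C.
\end{equation}

Next we estimate the column vector $\partial T=(T_{i})$. Let
$\mathbf{e}_{1},\dots,\mathbf{e}_{n}$ be the standard basis of
$\mathbb{C}^{n}$, and consider the $nr\times r$ matrices
$P_{k}=\mathbf{e}_{k}\otimes I$ and $D=\sum_{k}(\nabla_{k}A_{0})P_{k}$. The
first identity in \eqref{eq:comm} says that
$\partial T\otimes I=\sum_{k}(\nabla_{k}A)P_{k}-D$. Thus
\begin{equation*}
A^{-1/2}(\partial T\otimes I)=\sum_{k}Y_{k}\,A^{1/2}P_{k}-A^{-1/2}D.
\end{equation*}
Here $|A^{-1/2}D|^{2}\leq S\|D\|^{2}\leq CS$, and \eqref{eq:upper} gives
\begin{equation*}
\|A^{1/2}P_{k}\|^{2}=\|P_{k}^{*}AP_{k}\|\leq\kappa+u_{k\bar k}.
\end{equation*}
By \eqref{eq:symbol}, the triangle inequality, and the Cauchy-Schwarz
inequality in $\mathbb{R}^{n+1}$,
\begin{equation}\label{eq:CS}
a^{i\bar j}T_{i}T_{\bar j}
\leq\Big(\sum_{k}|Y_{k}|\sqrt{\kappa+u_{k\bar k}}+\sqrt{CS}\cdot1\Big)^{2}
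\leq(Q+CS)\,T.
\end{equation}
The last step is the reason for the summand $1$ in the definition of $T$.
When \eqref{eq:LT} and \eqref{eq:CS} are combined, $Q$ cancels:
\begin{equation*}
L\log T=\frac{LT}{T}-\frac{a^{i\bar j}T_{i}T_{\bar j}}{T^{2}}
\geq-CS-\frac{C+CS}{T}.
\end{equation*}
Since $T>1$, the lemma follows.
\end{proof}

\begin{prop}\label{p:C2}
We have $T\leq Ce^{N(u-\min_{X}u)}$.
\end{prop}

\begin{proof}
Note that $Lu=\tr(A^{-1}(A-A_{0}))\leq nr-\epsilon S$. With
$N=(C_{1}+1)/\epsilon$, Lemma \ref{l:key} gives
\begin{equation*}
L(\log T-Nu)\geq S-C.
\end{equation*}
So $S\leq C$ at a maximum point $x_{0}$ of $\log T-Nu$. Every eigenvalue of
$A$ is at least $1/S$, so Lemma \ref{l:det} gives
$\|A\|\leq S^{nr-1}\det A\leq C$ at $x_{0}$. As $U\otimes I\leq A$, we get
$T(x_{0})\leq C$. Hence $\log T-Nu\leq C-N\min_{X}u$ on $X$.
\end{proof}

\section{$C^{0}$- and $C^{1}$-estimates}\label{sec:C0}

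Integrals in this section are taken with respect to the probability measure
$\omega^{n}/\int_{X}\omega^{n}$. We use the Green function $G$ of the fixed
operator $\Delta$, normalized so that $G\geq0$ (see
\cite[Theorem 4.13]{Au2}). For smooth $w$ it satisfies
\begin{equation}\label{eq:Green}
w(x)=\int_{X}w+\int_{X}G(x,\cdot)(-\Delta w).
\end{equation}
Its singularity is $O(d(x,y)^{2-2n})$, or logarithmic if $n=1$. In
particular $G(x,\cdot)$ is bounded in $L^{(n+1)/n}$, uniformly in $x$.

\begin{prop}\label{p:C0}
We have $|u|+|du|+|U|\leq C$, and the eigenvalues of $A$ lie in
$[C^{-1},C]$.
\end{prop}

\begin{proof}
Let $v=u-\min_{X}u\geq0$ and $m=\max_{X}v$. Since $-\Delta v<n\kappa$,
formula \eqref{eq:Green} at a maximum point of $v$ gives
$\int_{X}(m-v)\leq C$. Moreover
$me^{-v}=(m-v)e^{-v}+ve^{-v}\leq(m-v)+1$. Hence
\begin{equation}\label{eq:m}
m\int_{X}e^{-v}\leq C.
\end{equation}
Now let $w=e^{-(N+1)v}\leq e^{-v}$. By Proposition \ref{p:C2},
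\begin{equation*}
-\Delta w\leq(N+1)w\,\Delta v\leq(N+1)wT\leq Ce^{-v}.
\end{equation*}
Apply \eqref{eq:Green} to $w$ at a point $x$ where $v(x)=0$. By H\"older's
inequality and $e^{-(n+1)v}\leq e^{-v}$,
\begin{equation*}
1\leq C\int_{X}\big(1+G(x,\cdot)\big)e^{-v}
\leq C\Big(\int_{X}e^{-v}\Big)^{\frac1{n+1}}.
\end{equation*}
Comparing this with \eqref{eq:m}, we find $m\leq C$.

Since $|u(o)|\leq C$, we get $|u|\leq C$. Proposition \ref{p:C2} and
\eqref{eq:basic} give $|U|\leq C$. So the eigenvalues of $A$ are bounded
above, and they are bounded away from zero because $\det A\geq C^{-1}$.
Finally, $|du|$ is bounded by the linear estimate
$\sup|du|\leq C(\sup|u|+\sup|\Delta u|)$.
\end{proof}

\section{$C^{2,\alpha}$-estimate}\label{sec:EK}

We use the weak Harnack inequality of Krylov and Safonov in the following
form.

\begin{lem}[{\cite[Theorem 9.22]{GT}}]\label{l:H}
Let $(a^{i\bar j})$ be a smooth Hermitian matrix function on a ball
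$B_{2R}\subset\mathbb{C}^{n}$, with eigenvalues in $[\Lambda^{-1},\Lambda]$.
Let $v\geq0$ be smooth on $\overline{B_{2R}}$, with
$a^{i\bar j}v_{i\bar j}\leq\theta$ for a constant $\theta\geq0$. Then
\begin{equation*}
\Big(\frac{1}{|B_{R}|}\int_{B_{R}}v^{p}\Big)^{\frac1p}
\leq C'\big(\inf_{B_{R}}v+\theta R^{2}\big),
\end{equation*}
where $p,C'>0$ depend only on $n$ and $\Lambda$.
\end{lem}

\begin{prop}\label{p:EK}
We have $\|u\|_{C^{2,\alpha}(X)}\leq C$ for some $\alpha\in(0,1)$
independent of $t$ and $u$.
\end{prop}

\begin{proof}
Cover $X$ by finitely many coordinate balls $\{|z|<1\}$ such that the
coordinates, and a smooth unitary frame of $E$, are defined near
$\{|z|\leq3\}$. We work on one of the sets $\{|z|\leq3\}$, and now write
matrices in the coordinate frame of $TX$. Formulas \eqref{eq:L} and
\eqref{eq:symbol} are unchanged, and the equation reads
\begin{equation}\label{eq:loc}
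\log\det A=\psi:=F+r\log\det(g_{i\bar j}).
\end{equation}
By Proposition \ref{p:C0}, $L$ is uniformly elliptic and
$|d\psi|+|\partial\bar\partial\psi|\leq C$. For a constant unit vector
$\xi\in\mathbb{C}^{n}$, applying $\partial_{\xi}\partial_{\bar\xi}$ to
\eqref{eq:loc} gives
\begin{equation}\label{eq:sub}
Lu_{\xi\bar\xi}=\psi_{\xi\bar\xi}-\tr\big(A^{-1}(A_{0})_{\xi\bar\xi}\big)
+|A^{-1/2}(\partial_{\xi}A)A^{-1/2}|^{2}\geq-C.
\end{equation}

For two points $x,y$, let $W=U(x)-U(y)$, and let $\tau$ be its largest
eigenvalue. Concavity of $\log\det$ gives
$\psi(x)-\psi(y)\leq\tr\big(A(y)^{-1}(A(x)-A(y))\big)$, whence
\begin{equation*}
a^{i\bar j}(y)W_{i\bar j}\geq-C|x-y|.
\end{equation*}
The left side is a linear combination of the eigenvalues of $W$ with
coefficients in $[C^{-1},C]$. Therefore $\|W\|\leq C_{2}(\tau^{+}+|x-y|)$,
where $\tau^{+}=\max(\tau,0)$. Fix finitely many unit vectors $\xi_{\nu}$
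such that every unit vector is within $1/(4C_{2})$ of one of them, and put
$w_{\nu}=u_{\xi_{\nu}\bar\xi_{\nu}}$. Then
$\tau\leq\max_{\nu}(w_{\nu}(x)-w_{\nu}(y))+\|W\|/(2C_{2})$, and so
\begin{equation}\label{eq:net}
\|U(x)-U(y)\|\leq2C_{2}\Big(\max_{\nu}\big(w_{\nu}(x)-w_{\nu}(y)\big)^{+}
+|x-y|\Big).
\end{equation}

Consider balls $B_{R}$ centered at an arbitrary point of $\{|z|<1\}$, and
let $\Omega(R)=\sum_{\nu}\osc_{B_{R}}w_{\nu}$. Fix $R\leq1$ and set
\begin{equation*}
\eta=\Omega(2R)-\Omega(R)+R,\qquad v_{\nu}=\sup_{B_{2R}}w_{\nu}-w_{\nu}.
\end{equation*}
On $B_{2R}$ we have $v_{\nu}\geq0$, and $Lv_{\nu}\leq C$ by \eqref{eq:sub}.
Also $\inf_{B_{R}}v_{\nu}\leq\Omega(2R)-\Omega(R)$. By Lemma \ref{l:H}, the
mean of $\sum_{\nu}v_{\nu}^{p}$ over $B_{R}$ is at most $C\eta^{p}$. So
there is a single point $y\in B_{R}$ with $v_{\nu}(y)\leq C\eta$ for all
$\nu$. For every $x\in B_{2R}$ we have
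$w_{\nu}(x)-w_{\nu}(y)\leq v_{\nu}(y)$, and \eqref{eq:net} gives
$\|U(x)-U(y)\|\leq C\eta$. Hence $\Omega(2R)\leq C_{3}\eta$, where we may
take $C_{3}>2$. Equivalently,
\begin{equation*}
\Omega(R)\leq\delta\,\Omega(2R)+R,\qquad\delta=1-C_{3}^{-1}\in(\tfrac12,1).
\end{equation*}
Since $\Omega(1)\leq C$, iteration gives $\Omega(2^{-k})\leq C\delta^{k}$.
Thus $\Omega(R)\leq CR^{\alpha}$ with $\alpha=-\log_{2}\delta$. By
\eqref{eq:net}, $U$ is bounded in $C^{0,\alpha}$ on $\{|z|<1\}$. Therefore
$\|\Delta u\|_{C^{0,\alpha}(X)}\leq C$, and the Schauder estimate for
$\Delta$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Differentiating \eqref{eq:loc} with respect to a real coordinate $s$ gives
\begin{equation*}
L(\partial_{s}u)=\partial_{s}\psi-\tr(A^{-1}\partial_{s}A_{0}).
\end{equation*}
A bound for $u$ in $C^{k+2,\alpha}$ bounds the coefficients and the right
side of this equation in $C^{k,\alpha}$. By the Schauder estimates it
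therefore bounds $u$ in $C^{k+3,\alpha}$. Starting from Proposition
\ref{p:EK}, we see that the solutions of \eqref{eq:path} are bounded in
every $C^{k}(X)$, uniformly in $t$. Their limits lie in $\mathcal{H}_{K}$ by
the lower bound for $A$ in Proposition \ref{p:C0}. So $J$ is closed by the
Arzel\`a-Ascoli theorem, and $J=[0,1]$ by Lemma \ref{l:open}.

At $t=1$ we obtain a solution $u$ of \eqref{eq:main} with $b=u(o)$. If
$\lambda>0$, then $u+b/\mu$ solves \eqref{eq:MA}. If $\lambda=0$, then
$(u-\sup_{X}u,\,b/r)$ is the pair required in part (2). Uniqueness was
proved in Proposition \ref{p:unique}.
\end{proof}

\end{document}
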